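\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{Almost Homogeneous Sets in Hypergraphs without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amir, Shapira and Tyomkyn used the hypergraph regularity method to prove that an $n$-vertex $3$-uniform hypergraph with a forbidden induced subgraph has $\Omega(\log n)$ vertices spanning edge density close to $0$ or to $1$. We give a short proof of this theorem that uses only averaging and Ramsey's theorem.

Combining our argument with a recent method of Mubayi, we also obtain the optimal bound $\Omega((\log n)^{1/(r-2)})$ in every uniformity $r\geq 3$, as conjectured by the same authors.
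\end{abstract}

\section{Introduction}\label{sec:intro}

Call a vertex set $W$ in an $r$-uniform hypergraph (an \emph{$r$-graph}) \emph{$\eta$-homogeneous} if it spans at most $\eta\binom{|W|}{r}$ or at least $(1-\eta)\binom{|W|}{r}$ edges. For fixed $\eta<1/2$, all such sets in a random $n$-vertex $r$-graph have size $O((\log n)^{1/(r-1)})$. A theme associated with Erd\H{o}s and Hajnal \cite{EH} is that forbidding one induced subgraph forces much larger sets. For graphs, R\"odl \cite{Rodl} showed that it forces an $\eta$-homogeneous set of linear size. This paper concerns the corresponding statement for hypergraphs.

\subsection{A short proof for $3$-graphs}

A construction of R\"odl \cite{Rodl} shows that for $3$-graphs one cannot guarantee more than $O(\log n)$ vertices. Amir, Shapira and Tyomkyn \cite{AST} proved a matching lower bound.

\begin{theorem}[\cite{AST}]\label{thm:main}
Let $\F$ be a $3$-graph and let $\eta>0$. There is $c=c(\F,\eta)>0$ such that any $n$-vertex $3$-graph with no induced copy of $\F$ has an $\eta$-homogeneous set of at least $c\log n$ vertices.
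\end{theorem}

Their proof, the only earlier one we know of, has two stages. The first uses the regularity and counting lemmas for $3$-graphs, followed by Ramsey's theorem, to find an auxiliary graph with many $k$-cliques, almost all of which are homogeneous in the $3$-graph. The second extracts a complete $k$-partite subgraph of this graph, by a version of Nikiforov's theorem \cite{Nikiforov} that builds on \cite{CFS,RS}.

Two related results address the first stage. Conlon, Fox and Sudakov \cite{CFS} found, without regularity, a graph with many triangles, almost all or almost none of which are edges of the $3$-graph. This controls three parts, whereas Theorem \ref{thm:main} needs about $1/\eta$ parts simultaneously. Gishboliner, Shapira and Wigderson \cite{GSW} derived a R\"odl-type theorem for $3$-graphs from a hypergraph cylinder regularity lemma, with tower-type bounds.

We keep the two-stage plan of \cite{AST} and its three-color Ramsey step, but we need no regularity lemma, no counting lemma and no notion of quasirandomness. Instead, we greedily cover triples by triangle sets of graphs, each almost homogeneous on the triples it newly covers. As long as the uncovered triples span many cliques of order $|V(\F)|$, a failed attempt to build $\F$ on these cliques supplies the next graph. The second stage becomes two rounds of pigeonholing, in which a single density has to be tracked.

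Several ingredients have precedents. The first step of our greedy procedure recovers the above result of \cite{CFS}. We prove it by imposing the triples of $\F$ one at a time and freezing the other vertices, as in the telescoping proof of the graph counting lemma (see \cite{Lovasz}). The procedure produces what is known in learning theory as a decision list \cite{Rivest}. Sorting vertices by their neighborhoods in a set of logarithmic size is the idea behind \cite{KST,Nikiforov}, and our two rounds resemble the Erd\H{o}s--Rado argument \cite{ER}. Other proofs of Nikiforov's theorem appear in \cite{RS,FLW,FWZ,Mubayi}.

\subsection{Higher uniformities}

For each $r\geq3$, the paper \cite{AST} constructs $r$-graphs with a forbidden induced subgraph whose $\frac14$-homogeneous sets have size $O((\log n)^{1/(r-2)})$, and conjectures that this order of magnitude can always be attained. Our greedy procedure works in any uniformity. For the second stage we add a weight to Mubayi's recent proof \cite{Mubayi} of the hypergraph version of Nikiforov's theorem. This confirms the conjecture.

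\begin{theorem}\label{thm:general}
Let $r\geq3$, let $\F$ be an $r$-graph and let $\eta>0$. There is $c=c(\F,\eta)>0$ such that any $n$-vertex $r$-graph with no induced copy of $\F$ has an $\eta$-homogeneous set of at least $c(\log n)^{1/(r-2)}$ vertices.
\end{theorem}

\subsection{Paper overview}

Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:general}, which is not needed for it, proves Theorem \ref{thm:general}, and Section \ref{sec:concluding} records two further consequences of the proofs.

The only combinatorial result we quote is Ramsey's theorem (see \cite{GRS}): for $k,f\geq r$ there is an integer $s=R^{(r)}(k,k,f)$ such that every coloring of the $r$-subsets of $[s]=\{1,\dots,s\}$ with red, blue and green has a red clique on $k$ vertices, a blue clique on $k$ vertices, or a green clique on $f$ vertices.

Logarithms are natural. Throughout, $V$ is a set of $n$ vertices and $n$ is large in terms of all fixed parameters. This loses nothing, since a single vertex is $\eta$-homogeneous and we may decrease $c$.

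\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We state two lemmas, deduce the theorem from them, and then prove them. We may assume that $\eta<1$ and that $V(\F)=[f]$ with $f\geq3$.

Let $\G$ be a $3$-graph on $V$. The \emph{color} of $(x,y,z)\in V^3$ is red if $\{x,y,z\}$ is an edge of $\G$, and blue otherwise. The triples of $[f]$ are colored in the same way according to $\F$. For a tuple $\mathbf x=(x_1,\dots,x_s)$ and a set $e\subseteq[s]$, let $\mathbf x_e$ be the subsequence indexed by $e$.

We will try to guess the colors. A \emph{labeling} assigns red, blue or green to each member of $V^3$, where green means that no guess is made. A triple is \emph{mislabeled} if its label is neither green nor its color. A tuple $\mathbf x\in V^f$ is \emph{green} if $\mathbf x_e$ is labeled green for every $3$-set $e\subseteq[f]$. The first lemma says that good guesses can be made from a bounded amount of information about pairs.

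\begin{lemma}\label{lem:label}
For every $\F$ and $0<\epsilon<1$ there is an integer $q$ as follows. If $\G$ has no induced copy of $\F$, then there are a map $\phi:V^2\to[q]$ and a labeling such that
\begin{enumerate}
\item[(i)] the label of $(x,y,z)$ is determined by $\phi(x,y)$, $\phi(x,z)$ and $\phi(y,z)$;
\item[(ii)] at most $\epsilon n^3$ triples are mislabeled;
\item[(iii)] at most $\epsilon n^f$ tuples in $V^f$ are green.
\end{enumerate}
\end{lemma}

The \emph{density} of a set $S\subseteq V^s$ in a product $B=W_1\times\dots\times W_s$ is $|S\cap B|/|B|$. The second lemma makes $\phi$ constant between sets of logarithmic size while nearly preserving one prescribed density.

\begin{lemma}\label{lem:box}
For all integers $s\geq2$, $q\geq1$ and every $0<\epsilon<1$ there is $c>0$ as follows. Given $\phi:V^2\to[q]$ and $S\subseteq V^s$, there are disjoint sets $W_1,\dots,W_s\subseteq V$, of equal size at least $c\log n$, such that $\phi$ is constant on $W_i\times W_j$ for each $i<j$, and $S$ has density at least $|S|/n^s-\epsilon$ in $W_1\times\dots\times W_s$.
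\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=\lceil 6/\eta\rceil$, $s=R^{(3)}(k,k,f)$ and $\epsilon=\eta/(6s^f)$, and apply Lemma \ref{lem:label}. Let $S$ consist of the tuples in $V^s$ having no mislabeled subsequence of length $3$ and no green subsequence of length $f$. By (ii), (iii) and the union bound, $|S|\geq(1-2s^f\epsilon)n^s$. Lemma \ref{lem:box} now gives sets $W_1,\dots,W_s$ in whose product $S$ has density at least $1-3s^f\epsilon=1-\eta/2$.

For $h<i<j$, property (i) shows that all triples in $W_h\times W_i\times W_j$ have the same label. Give this label to $\{h,i,j\}$. The resulting coloring of the triples of $[s]$ has no green clique on $f$ vertices, because $W_1\times\dots\times W_s$ contains a member of $S$. Hence it has a clique $I$ on $k$ vertices which is red or blue, say red. For $h<i<j$ in $I$, at most an $\eta/2$ fraction of $W_h\times W_i\times W_j$ has color blue, since such triples are mislabeled and so do not extend to members of $S$.

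Let $W=\bigcup_{i\in I}W_i$. A random $3$-subset of $W$ has two vertices in the same part with probability at most $3/k\leq\eta/2$. Thus at most an $\eta$ fraction of the $3$-subsets of $W$ are blue, and $W$ is the required set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:label}]
A \emph{triad} is a set of the form
\[
\{(x,y,z)\in V^3:\ (x,y)\in P_1,\ (x,z)\in P_2,\ (y,z)\in P_3\},\qquad P_1,P_2,P_3\subseteq V^2 .
\]
List the $3$-subsets of $[f]$ as $e_1,\dots,e_M$, and put $\delta=(\epsilon/2)^{M+1}$. Begin with all triples labeled green. As long as (iii) fails, perform the following step.

Let $U$ be the current set of green triples. For $0\leq j\leq M$, let $A_j$ be the set of green tuples $\mathbf x\in V^f$ such that $\mathbf x_{e_i}$ has the same color as $e_i$ for every $i\leq j$. Then $|A_0|>\epsilon n^f$. Since $\G$ has no induced copy of $\F$, every member of $A_M$ has a repeated entry, so $|A_M|\leq f^2n^{f-1}\leq\delta n^f$. Hence there is a least $j$ with $|A_j|\leq(\epsilon/2)^{j+1}n^f$, and $j\geq 1$. For this $j$,
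\[
|A_{j-1}|-\frac{|A_j|}{\epsilon}\ \geq\ \frac12\Big(\frac{\epsilon}{2}\Big)^{j}n^f\ \geq\ \delta n^f .
\]
By averaging, we can fix the coordinates outside $e_j$ so that the sets $X,X'\subseteq V^3$ of completions to members of $A_{j-1}$ and of $A_j$, respectively, satisfy $|X|-|X'|/\epsilon\geq\delta n^3$. In particular,
\[
|X|\geq\delta n^3\qquad\text{and}\qquad |X'|\leq\epsilon|X| .
\]
Apart from the requirement $\mathbf x_{e_j}\in U$, each condition defining $A_{j-1}$ concerns a triple other than $e_j$, and so involves at most two of the three free coordinates. Therefore $X=U\cap T$ for some triad $T$. Relabel all of $X$ with the color opposite to that of $e_j$. The members of $X$ that become mislabeled are exactly those of $X'$. This completes the step.

The sets $X$ from different steps are disjoint. So the procedure stops after at most $1/\delta$ steps, at which point (ii) and (iii) hold. The final label of a triple is determined by the first chosen triad containing it, and is green if there is none. Thus (i) holds if $\phi(x,y)$ records which of the at most $3/\delta$ sets of pairs defining these triads contain $(x,y)$. We may take $q=2^{\lfloor3/\delta\rfloor}$.
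\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
Increasing $q$ by one, we may assume that $q\geq2$ and that the pairs $(v,v)$ receive a value of $\phi$ used on no other pair. Then sets of size at least $2$ between which $\phi$ is constant are automatically disjoint. Put $\gamma=\epsilon/(2s)$. We start with $W_1=\dots=W_s=V$ and shrink each set twice, using the following observation.

\begin{quote}
$(*)$ If $W_i$ is partitioned into at most $K$ classes and $1\leq m\leq\gamma|W_i|/K$ is an integer, then $W_i$ can be replaced by an $m$-subset of one class so that the density of $S$ in $W_1\times\dots\times W_s$ drops by at most $\gamma$.
\end{quote}
Indeed, cut each class into $m$-sets and a remainder of size less than $m$. Discarding the remainders removes at most a $\gamma$ fraction of the product, so by averaging one of the $m$-sets works.

Let $m=\lfloor\log n/(2s\log q)\rfloor$. For $j=1,\dots,s$ in turn, partition the vertices $b\in W_j=V$ according to the values $\phi(a,b)$ for $a\in W_1\cup\dots\cup W_{j-1}$. There are at most $q^{sm}\leq\sqrt n$ classes and $m\leq\gamma\sqrt n$, so $(*)$ shrinks $W_j$ to size $m$. After this round, whenever $i<j$, $a\in W_i$ and $b\in W_j$, the value $\phi(a,b)$ does not depend on $b$. Call it $\phi_j(a)$.

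Next, for $i=1,\dots,s$, partition the vertices $a\in W_i$ according to the values $\phi_j(a)$ for $j>i$. There are at most $q^s$ classes, so $(*)$ shrinks $W_i$ to size $\lfloor\gamma m/q^s\rfloor=\Omega(\log n)$. Now $\phi$ is constant on each $W_i\times W_j$ with $i<j$, and the density of $S$ has dropped by at most $2s\gamma=\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The only part of Section \ref{sec:proof} that is special to $3$-graphs is Lemma \ref{lem:box}. We replace it with the following lemma.

\begin{lemma}\label{lem:boxgeneral}
For all integers $s\geq d\geq2$, $q\geq1$ and every $0<\epsilon<1$ there is $c>0$ as follows. Given $\phi:V^d\to[q]$ and $S\subseteq V^s$, there are disjoint sets $W_1,\dots,W_s\subseteq V$, of equal size at least $c(\log n)^{1/(d-1)}$, such that $\phi$ is constant on $W_{i_1}\times\dots\times W_{i_d}$ for each $i_1<\dots<i_d$, and $S$ has density at least $|S|/n^s-\epsilon$ in $W_1\times\dots\times W_s$.
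\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume that $\eta<1$ and $f\geq r$, and repeat the proof of Lemma \ref{lem:label} with $r$-tuples in place of triples and $M=\binom fr$. In place of a triad, use a subset of $V^r$ defined by $r$ conditions, the $i$th of which says that deleting the $i$th coordinate gives a member of some $P_i\subseteq V^{r-1}$. Every $r$-subset of $[f]$ other than $e_j$ meets $e_j$ in at most $r-1$ elements, so again $X=U\cap T$ for a set $T$ of this form. With $q=2^{\lfloor r/\delta\rfloor}$, we obtain a map $\phi:V^{r-1}\to[q]$ and a labeling of $V^r$ with at most $\epsilon n^r$ mislabeled $r$-tuples and at most $\epsilon n^f$ green $f$-tuples. The label of an $r$-tuple is determined by the values of $\phi$ on its subsequences of length $r-1$.

Now repeat the proof of Theorem \ref{thm:main} with $k=\lceil r(r-1)/\eta\rceil$, $s=R^{(r)}(k,k,f)$ and $\epsilon=\eta/(6s^f)$, using Lemma \ref{lem:boxgeneral} with $d=r-1$. We get $k$ disjoint parts of equal size $\Omega((\log n)^{1/(r-2)})$ such that all but an $\eta/2$ fraction of the $r$-sets meeting $r$ different parts have the same color. The remaining $r$-sets form at most a $\binom r2/k\leq\eta/2$ fraction of the $r$-subsets of their union, which is therefore $\eta$-homogeneous.
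\end{proof}

In the proof of Lemma \ref{lem:boxgeneral}, the counting of patterns and the copying of positions are due to Mubayi \cite{Mubayi}. Our addition is the exponential weight, which keeps track of $S$.

\begin{proof}[Proof of Lemma \ref{lem:boxgeneral}]
As before, assume that $q\geq2$ and that the tuples with a repeated entry receive a value of $\phi$ of their own. Disjointness is then automatic for sets of size at least $d$. Put
\[
\mu=\frac{|S|}{n^s},\qquad \gamma=\frac{\epsilon}{s+1},\qquad t=\big\lfloor(\beta\log n)^{1/(d-1)}\big\rfloor,\qquad Q=q^{\binom sd t^d},\qquad L=\frac{\log(2Q)}{\gamma},
\]
where $\beta=\beta(s,d,q,\epsilon)>0$ is small enough that
\begin{equation}\label{eq:beta}
2Qe^L=(2Q)^{1+1/\gamma}\leq n^{\gamma t/3}.
\end{equation}
This is possible because $\log(2Q)=O(t^d)$ and $t^d\leq\beta t\log n$.

Let $X=(x_{i,u})$ be an $s\times t$ array of independent uniform vertices of $V$. Let $D(X)$ be the fraction of $(u_1,\dots,u_s)\in[t]^s$ for which $(x_{1,u_1},\dots,x_{s,u_s})\in S$, so that $\E D(X)=\mu$. A \emph{pattern} prescribes a value in $[q]$ for $\phi(x_{i_1,u_1},\dots,x_{i_d,u_d})$ for all $i_1<\dots<i_d$ and all $u_1,\dots,u_d\in[t]$. There are $Q$ patterns. For a pattern $P$ define
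\[
Z(P)=\E\big[\mathbf 1\{X\text{ has pattern }P\}\,e^{LD(X)}\big].
\]
By convexity $\sum_PZ(P)\geq e^{L\mu}$, so some $P$ has $Z(P)\geq e^{L\mu}/Q$.

We claim that $P$ can be chosen so that its values depend only on $(i_1,\dots,i_d)$. Fix a row $i$. Let $P^u$ be the pattern that prescribes for every entry of row $i$ what $P$ prescribes for $x_{i,u}$, and that agrees with $P$ on tuples avoiding row $i$. Condition on the other rows. If they violate $P$, they contribute nothing to $Z(P)$ or to any $Z(P^u)$. Otherwise, there are sets $N_1,\dots,N_t\subseteq V$ such that $X$ has pattern $P$ exactly when $x_{i,u}\in N_u$ for all $u$. Moreover, $LD(X)=\sum_u h(x_{i,u})$ for a function $h$ determined by the other rows. With $g_u=\frac1n\sum_{v\in N_u}e^{h(v)}$, the conditional contribution to $Z(P)$ is $g_1\cdots g_t$, and that to $Z(P^u)$ is $g_u^t$. The AM--GM inequality thus gives $Z(P)\leq\frac1t\sum_uZ(P^u)$, so we can replace $P$ by some $P^u$ without decreasing $Z$. Doing so for $i=1,\dots,s$ proves the claim.

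Call $X$ \emph{degenerate} if in some row more than $\gamma t$ entries repeat an earlier entry. This has probability at most $s2^t(t/n)^{\gamma t}\leq n^{-\gamma t/2}$. By \eqref{eq:beta}, degenerate arrays contribute at most $e^Ln^{-\gamma t/2}<1/(2Q)\leq e^{L\mu}/(2Q)$ to $Z(P)$. Arrays with $D(X)\leq\mu-\gamma$ contribute at most $e^{L(\mu-\gamma)}=e^{L\mu}/(2Q)$. Hence some nondegenerate $X$ has pattern $P$ and $D(X)>\mu-\gamma$.

Keep $\lceil(1-\gamma)t\rceil$ distinct entries in row $i$ of this array, and let them form $W_i$. By the claim, $\phi$ is constant on each of the required products. We have discarded at most an $s\gamma$ fraction of $[t]^s$, so $S$ has density at least $\mu-(s+1)\gamma=\mu-\epsilon$ in $W_1\times\dots\times W_s$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The absence of $\F$ was used only in the inequality $|A_M|\leq\delta n^f$. Both theorems therefore remain true if $\G$ is allowed up to $\delta n^f/2$ labeled induced copies of $\F$, where $\delta=\delta(\F,\eta)>0$ is the constant from the proof.

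The proofs also give explicit constants. For $d=2$, the constant of Lemma \ref{lem:boxgeneral} is polynomial in $\epsilon/(s\log(q+1))$, while Lemma \ref{lem:label} has $\log q=(2/\epsilon)^{O_f(1)}$. So for large $n$, Theorem \ref{thm:main} holds with $c=(\eta/s)^{O_f(1)}$, where $s=R^{(3)}(k,k,f)$ and $k=\lceil6/\eta\rceil$. By the Erd\H{o}s--Rado bound \cite{ER}, this makes $1/c$ at most doubly exponential in $O_f(1/\eta)$. It would be interesting to determine the true dependence of $c$ on $\eta$.

\begin{thebibliography}{99}

\bibitem{AST} M.~Amir, A.~Shapira and M.~Tyomkyn, Two Erd\H{o}s--Hajnal-type theorems in hypergraphs, J. Combin. Theory Ser. B (2020); arXiv:1805.07781.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov, Erd\H{o}s--Hajnal-type theorems in hypergraphs, J. Combin. Theory Ser. B 102 (2012), 1142--1154.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, Ramsey-type theorems, Discrete Appl. Math. 25 (1989), 37--52.

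\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a given set, Proc. London Math. Soc. (3) 2 (1952), 417--439.

\bibitem{FLW} J.~Fox, S.~Luo and Y.~Wigderson, Extremal and Ramsey results on graph blowups, arXiv:1912.08328.

\bibitem{FWZ} J.~Fox, Y.~Wigderson and Y.~Zhou, Finding blowups one vertex at a time, arXiv:2605.23301.

\bibitem{GSW} L.~Gishboliner, A.~Shapira and Y.~Wigderson, Regularity for hypergraphs with bounded VC$_2$ dimension, arXiv:2508.09969.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \textbf{Ramsey Theory}, 2nd edition, Wiley (1990).

\bibitem{KST} T.~K\H{o}v\'ari, V.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{Lovasz} L.~Lov\'asz, \textbf{Large Networks and Graph Limits}, American Mathematical Society (2012).

\bibitem{Mubayi} D.~Mubayi, Large blow-ups of uniform hypergraphs, arXiv:2611.33108.

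\bibitem{Nikiforov} V.~Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, Bull. Lond. Math. Soc. 40 (2008), 23--25.

\bibitem{Rivest} R.~L.~Rivest, Learning decision lists, Machine Learning 2 (1987), 229--246.

\bibitem{Rodl} V.~R\"odl, On universality of graphs with uniformly distributed edges, Discrete Math. 59 (1986), 125--134.

\bibitem{RS} V.~R\"odl and M.~Schacht, Complete partite subgraphs in dense hypergraphs, Random Structures Algorithms 41 (2012), 557--573.

\end{thebibliography}
\end{document}
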